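\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\E{\mathcal E}
\def\HH{\mathsf H}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textbf{#1.}}}
\newcommand{\fin}{\hfill$\Box$\medskip}
\allowdisplaybreaks

\begin{document}

\title{The speed of propagation within large drift beyond the KPP case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large drift asymptotics of the speed of pulsating fronts without the KPP condition. For every periodic incompressible flow, in a periodic domain of any dimension, and for every nonlinearity of ignition or of positive type, the speed divided by the amplitude of the flow has a limit. This limit is the unique, or the minimal, speed of an averaged problem posed on the first integrals of the flow, and it is given by a min-max formula. Its existence was known for KPP nonlinearities and for shear flows. We also characterize its positivity, compute it for small reaction or large diffusion, prove the convergence of the ignition profiles when the limiting speed avoids a countable set, and treat bistable fronts under an instability condition. Finally, a two dimensional example shows that the normalized speed need not be monotone in the amplitude and that the limiting front need not be unique.
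\end{abstract}

\textbf{AMS Subject Classifications:} 35B25, 35B50, 35C07, 35K57, 35K65, 80A25.

\section{Introduction and main results}\label{intro}

We are concerned with the behavior, as $M\to+\infty$, of the fronts of
\begin{equation}\label{eq}
\left\{\begin{array}{l}
u_t=\nabla\cdot(A(z)\nabla u)+M\,q(z)\cdot\nabla u+f(z,u),\quad t\in\R,\ z\in\Omega,\vspace{3pt}\\
\nu\cdot A\nabla u=0\ \hbox{ on }\R\times\partial\Omega,
\end{array}\right.
\end{equation}
where $\nu$ is the outward unit normal.

The geometric framework is that of \cite{BH,EK}. We write $z=(x,y)\in\R^d\times\R^{N-d}$ with $1\le d\le N$. The domain $\Omega$ is connected, of class $C^3$, bounded in $y$, and invariant under the translations of $x$ by $L_1\Z\times\cdots\times L_d\Z$. The word ``periodic'' always refers to this lattice. We denote by $\av{v}$ the mean of a periodic function $v$ over a periodicity cell, and we set $\|v\|=\av{v^2}^{1/2}$.

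The matrix field $A\in C^{2,\alpha}(\overline\Omega)$, $\alpha>0$, is periodic, symmetric and uniformly elliptic. The flow $q\in C^{1,\alpha}(\overline\Omega)$ is periodic and satisfies
\begin{equation}\label{cq}
\nabla\cdot q=0\hbox{ in }\Omega,\qquad q\cdot\nu=0\hbox{ on }\partial\Omega,\qquad \av{q_i}=0\hbox{ for }1\le i\le d.
\end{equation}

The nonlinearity $f$ is periodic and Lipschitz on $\overline\Omega\times[0,1]$, with constant $K$. It vanishes at $u=0$ and $u=1$, and it is nonincreasing in $u$ on $[1-\rho,1]$ for some $\rho\in(0,1/2)$. Except in Theorem \ref{thB}, it is of one of the following types:
\begin{itemize}
\item[(I)] (ignition) $f\ge0$, and for some $\theta\in(0,1)$, $f=0$ for $u\le\theta$ and $\max_zf(z,u)>0$ for $\theta<u<1$;
\item[(P)] (positive) $f\ge0$, $f\in C^{1,\alpha}$, and $\max_zf(z,u)>0$ for $0<u<1$. In this case we set $\theta=0$.
\end{itemize}
We put $\zeta(z)=f_u(z,0)$ and $\zeta^\sharp(z)=\sup_{0<u\le1}f(z,u)/u$. The KPP case is the case $\zeta^\sharp=\zeta>0$. We often write $f(u)$ for $f(z,u)$.

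Fix a unit vector $e\in\R^d$, and let $\tilde e=(e,0)\in\R^N$ and $b=q\cdot\tilde e$. By a \emph{front} with speed $c$ we mean a function $\phi\in C^1(\R\times\overline\Omega)$, periodic in $z$ and nondecreasing in $s$, with uniform limits $0$ and $1$ as $s\to-\infty$ and $s\to+\infty$, such that
\begin{equation}\label{front}
u(t,z)=\phi\Big(\tau+\frac{ct+x\cdot e}{M},z\Big)
\end{equation}
solves (\ref{eq}) for all $\tau\in\R$. These are the monotone pulsating travelling fronts, with the moving variable divided by $M$. We call $c/M$ the \emph{normalized speed}.

We use the following results of Berestycki and Hamel \cite[Theorems 1.13, 1.14 and their proofs]{BH}. In case (I), a front exists for exactly one speed $c^*(M)>0$, and it is unique up to translation in $s$. In case (P), a front exists if and only if $c\ge c^*(M)$, for some $c^*(M)>0$. Moreover, in case (P), $c^*(M)$ is the limit as $\theta'\to0$ of the speeds associated with the ignition \emph{cut-offs} $f(z,u)\,\omega(u/\theta')$. Here $\omega$ is smooth and nondecreasing, with $\omega=0$ on $[0,1]$, $\omega>0$ on $(1,2)$ and $\omega=1$ on $[2,+\infty)$.

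For KPP nonlinearities, the existence of $\lim c^*(M)/M$ is due to Berestycki \cite{B} for shear flows, and its value to Heinze \cite{He}. For general flows, bounds were given in \cite{BHN}. The limit was then found by Zlato\v s \cite{Z1} in $\R^N$ and by El Smaily and Kirsch \cite{EK} in the present framework. These proofs start from an eigenvalue formula for $c^*(M)$, which fails without the KPP condition. For other nonlinearities, Kiselev and Ryzhik \cite{KR} proved linear lower bounds for percolating flows, and Zlato\v s \cite{Z2} determined the speed up to a bounded factor in $\R^2$.

Outside the KPP class, the limit has, to our knowledge, been shown to exist only for shear flows, with $A=Id$ and $f=f(u)$. This was done by Hamel and Zlato\v s \cite{HZ} for the types (I) and (P), and recently by Ding, Zhang and Zhang \cite{DZZ} in the bistable case. Both works first treat shears for which the limiting equation is hypoelliptic. They then use the Lipschitz dependence of $c^*(M)/M$ on the shear, which is uniform in $M$. This approach does not extend to general flows, because an arbitrarily small perturbation of $q$ can destroy its first integrals. We work instead directly with weak solutions of the following problem.

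\begin{definition}[first integrals and averaged fronts]
Let $V$ be the space of periodic functions $w\in H^1_{loc}(\overline\Omega)$ such that $q\cdot\nabla w=0$ almost everywhere. Set $\E(v,w)=\av{A\nabla v\cdot\nabla w}$ and $\E(v)=\E(v,v)$. Let $X$ be the space of bounded functions $v(s,z)$ belonging to $L^2_{loc}(\R;V)$. For $v\in X$, $\gamma\in\R$ and a bounded $g$, we write $T_\gamma v\le g$ if
$$\frac{d}{ds}\av{(\gamma-b)vw}+\E(v,w)\le\av{gw}\quad\hbox{in }\mathcal D'(\R),\quad\hbox{for all }w\in V,\ w\ge0.$$
The relations $T_\gamma v\ge g$ and $T_\gamma v=g$ are defined likewise.

A \emph{profile} is a function $\phi\in X$ which is nondecreasing in $s$ and tends to $0$ and $1$ in $L^\infty(\Omega)$ as $s\to-\infty$ and $s\to+\infty$. An \emph{averaged front} with speed $\gamma$ is a profile such that $T_\gamma\phi=f(\phi)$.
\end{definition}

For a bounded periodic function $a\ge0$, we set
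$$\Lambda(a)=\max\big\{\av{bw^2}:\ w\in V,\ \|w\|=1,\ \E(w)\le\av{aw^2}\big\}.$$
The main theorem of \cite{EK} says that $c^*(M)/M\to\Lambda(\zeta)$ in the KPP case. It is contained in the following result.

\begin{theorem}\label{main}
Let $f$ be of type {\rm(I)} or {\rm(P)}. Then the limit
$$\gamma^*=\gamma^*(A,f):=\lim_{M\to+\infty}\frac{c^*(M)}{M}$$
exists, and it has the following properties.

(i) An averaged front with speed $\gamma$ exists if and only if $\gamma=\gamma^*$ in case {\rm(I)}, and if and only if $\gamma\ge\gamma^*$ in case {\rm(P)}.

(ii) We have
\begin{equation}\label{minmax}
\gamma^*=\min_{\phi}\ \sup_{\psi}\ \frac{\displaystyle\int_\R\av{f(\phi)\psi-b\,\phi\,\psi_s-A\nabla\phi\cdot\nabla\psi}\,ds}{\displaystyle-\int_\R\av{\phi\,\psi_s}\,ds},
\end{equation}
where $\phi$ runs over all profiles, and $\psi$ over the nonnegative elements of $C^1_c(\R;V)$ for which the denominator is positive.

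(iii) $\Lambda(\zeta)\le\gamma^*\le\Lambda(\zeta^\sharp)$.

(iv) $\gamma^*>0$ if and only if $\av{bw}\ne0$ for some $w\in V$.
\end{theorem}

\begin{remark}\rm
The condition in (iv) does not involve $f$. Hence, for $N=2$, the criterion of \cite{EK} in terms of unbounded periodic trajectories of $q$ holds for all nonlinearities of type (I) or (P). For min-max formulas at a fixed amplitude, see \cite{E}.
\end{remark}

The next result extends the corresponding KPP formulas of \cite{Z1,EK}. It also shows that $\gamma^*$ depends in general on the whole of $f$. Let $\bar f(u)=\av{f(\cdot,u)}$, let $c_0$ be the unique or minimal speed of the fronts of $u_t=u_{xx}+\bar f(u)$ on the line, and let
$$\sigma=\max\{\av{bw}:\ w\in V,\ \E(w)\le1\}.$$

\begin{theorem}[small reaction or large diffusion]\label{small}
If $f$ is of type {\rm(I)} or {\rm(P)}, then
$$\lim_{\epsilon\to0^+}\frac{\gamma^*(A,\epsilon f)}{\sqrt\epsilon}=\lim_{B\to+\infty}\sqrt B\,\gamma^*(BA,f)=\sigma c_0 .$$
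\end{theorem}

We say that $\gamma\in\R$ is \emph{resonant} if there is $v\in V\setminus\{0\}$ with $\av{(\gamma-b)vw}=0$ for all $w\in V$. Functions $v$ attached to different values of $\gamma$ are orthogonal in $L^2$. The resonant values therefore form an at most countable set, which depends only on the flow and on $e$.

\begin{theorem}[convergence of the profiles]\label{profiles}
Let $f$ be of type {\rm(I)} and assume that $\gamma^*$ is not resonant. Then the averaged front is unique up to translation. As $M\to+\infty$, the fronts of {\rm(\ref{eq})}, suitably translated, converge to it in $L^p_{loc}$ for all $p<\infty$.
\end{theorem}

For a shear flow, the choice $w=(\gamma-b)v$ shows that $\gamma$ is not resonant if $\{b=\gamma\}$ has measure zero. In \cite{HZ}, uniqueness was obtained for smooth shears satisfying a H\"ormander condition.

We next allow $f$ to change sign. Fronts may then fail to exist, so their existence has to be assumed. A \emph{steady state} is a function $p\in V$ with $0\le p\le1$ and $\E(p,w)=\av{f(p)w}$ for all $w\in V$.

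\begin{theorem}[bistable case]\label{thB}
Let $f$ be of class $C^1$, with $f_u(\cdot,0)<0$ and $f_u(\cdot,1)<0$ on $\overline\Omega$. Assume that for every steady state $p\ne0,1$ there is $w\in V$ with $\E(w)<\av{f_u(\cdot,p)w^2}$. If {\rm(\ref{eq})} has fronts with speeds $c_n$ for amplitudes $M_n\to+\infty$, then averaged fronts exist for exactly one speed, and $c_n/M_n$ converges to that speed.
\end{theorem}

The instability condition holds for every flow if $f=f(u)$ has a single zero in $(0,1)$, with positive derivative there, and $K$ is less than the first positive periodic Neumann eigenvalue of $-\nabla\cdot A\nabla$. Indeed, all steady states are then constant, as one sees by taking $w=p-\av p$. For the transverse equilibria of shear flows, this instability is proved in \cite{DZZ}.

In the KPP case one has $c^*(M)\ge\gamma^*M$ for all $M$ \cite{BHN,EK}, and $c^*(M)/M$ is nonincreasing for shear flows \cite{B}. Hamel and Zlato\v s left open whether this monotonicity persists for other nonlinearities \cite[Remark 1.6]{HZ}. They also asked whether the limiting ignition front is unique for every nonconstant shear \cite[Remark 1.4]{HZ}. Both answers are negative.

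\begin{theorem}\label{counter}
Let $\Omega=\R^2$, $A=Id$ and $e=(1,0)$. Let $f=f(u)$ be of type {\rm(I)} or {\rm(P)}, and assume that the problem
\begin{equation}\label{dir}
-p''=f(p)\hbox{ and }0<p<1\hbox{ in }(0,\ell),\qquad p(0)=p(\ell)=0,
\end{equation}
has a solution for some $\ell$ with $f'(0)\ell^2<\pi^2$. (This is always so when $f'(0)=0$.) Then there is a smooth periodic shear flow $q=(b(y),0)$ with zero mean such that:

(i) $\gamma^*=1$ and $c^*(M)<M$ for all large $M$. In particular, $c^*(M)/M$ is not nonincreasing on any half-line.

(ii) In case {\rm(I)}, there are two averaged fronts, both independent of $x$, which are not translates of each other in $s$.
\end{theorem}

We do not decide whether $c^*(M)$ itself is monotone for shear flows, nor whether the profiles converge without extraction in case (P).

\subsection{Outline of the rest of the paper}
Section \ref{proofs} deals with any dimension $N$. We first prove maximum principles for the averaged problem. They require no information on the trajectories of $q$ and no continuity of the solutions. We then pass to the limit in (\ref{eq}), keeping track of the exponential decay of the fronts, and deduce Theorems \ref{main}--\ref{thB}. Theorem \ref{counter} is proved in Section \ref{two}.

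Several ideas come from earlier work. The scaling (\ref{front}), the identities (\ref{energy}) and the use of cut-offs are as in \cite{HZ}. Test functions of the form $w^2/v$ and the compactness argument of Lemma \ref{cell} are used in \cite{BHN,Z1,EK}. The sliding method is that of \cite{BN}. Convolution in $s$ is used for shear flows in \cite{HZ,DZZ}, and the exclusion of intermediate states by a logarithmic identity follows the plan of \cite{DZZ}.

\section{The asymptotic behaviors in any dimension $N$}\label{proofs}

The space $V$ is closed in $H^1$, contains the constants, and is stable under composition with Lipschitz functions. Its bounded elements form a dense algebra. Since $\Omega$ is connected, the Rellich theorem and the Poincar\'e inequality $\|w-\av w\|^2\le C\E(w)$ hold for periodic functions. We set
$$\gamma_+=\sup\av{bw^2},\qquad\gamma_-=\inf\av{bw^2},\qquad k_a(\lambda)=\sup\big(\av{(a+\lambda b)w^2}-\E(w)\big),$$
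where $w$ runs over $\{w\in V:\|w\|=1\}$. If $\av{bw}=0$ for all $w\in V$, then $\gamma_\pm=0$. Otherwise, the functions $1\pm tw$ show that $\gamma_-<0<\gamma_+$.

Let $\HH=\mathbf 1_{\{s>0\}}$. For $0\le w\in V$ and $t>0$ we have $\sqrt{w+t}\in V$, and so $\av{(\gamma_+-b)w}\ge0$. This means that
\begin{equation}\label{heavi}
T_{\gamma_+}\HH\ge0=f(\HH).
\end{equation}
Note also that if $v$ is nondecreasing in $s$, then an inequality $T_\gamma v\ge g$ is preserved when $\gamma$ increases, and an inequality $T_\gamma v\le g$ is preserved when $\gamma$ decreases.

\subsection{Maximum principles for the averaged problem}

\begin{lemma}\label{chain}
Assume that $T_\gamma v\le g$. Let $G$ be nondecreasing and $C^{1,1}$ on a closed interval containing the values of $v$, and let $0\le w\in V\cap L^\infty$. Then
\begin{equation}\label{ch}
\frac d{ds}\av{(\gamma-b)G(v)w}+\E(v,G'(v)w)\le\av{g\,G'(v)w}.
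\end{equation}
The same holds with both inequalities reversed. Moreover $T_\gamma v^+\le g\mathbf 1_{\{v>0\}}$, and
\begin{equation}\label{en}
\tfrac12h'+\E(v^+)\le\av{gv^+},\qquad\hbox{where }h=\av{(\gamma-b)(v^+)^2}.
\end{equation}
\end{lemma}

\pf{Proof} Let $v_k$ and $g_k$ be mollifications in $s$. Then $v_k\in C^\infty(\R;V)$, and for every $s$ and every $0\le w\in V$,
\begin{equation}\label{moll}
\av{(\gamma-b)\partial_sv_k\,w}+\E(v_k,w)\le\av{g_kw}.
\end{equation}
Replacing $w$ by $G'(v_k(s))w\in V$ gives (\ref{ch}) for $v_k$. In $L^2_{loc}(\R;V)$, $v_k\to v$ strongly and $G'(v_k)w\to G'(v)w$ weakly. This proves (\ref{ch}). For the inequality on $v^+$, take $G'(v)=\min(v^+/\delta,1)$, drop the nonnegative term containing $G''$, and let $\delta\to0$. For (\ref{en}), take $G'(v)=v^+$ and $w=1$.\fin

\begin{proposition}[comparison]\label{comp}
Let $\phi\in X$ be nondecreasing in $s$, with $0\le\phi\le1$, $\phi\not\equiv0$, $\|\phi(s)\|_\infty\to0$ as $s\to-\infty$, and $T_\gamma\phi\le f(\phi)$. Let $\psi$ be a profile with $T_{\gamma'}\psi\ge f(\psi)$. Then $\gamma\le\gamma'$ in each of the following cases:

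(a) $\phi\le\psi(\cdot+\tau)$ for some $\tau$;

(b) $f$ is nonincreasing in $u$ on some interval $[0,\delta]$;

(c) $f$ is of type {\rm(P)}, and $\|\phi(s)\|_\infty=o(e^{\lambda s})$ as $s\to-\infty$ for some $\lambda>0$ with $k_\zeta(\lambda)<\gamma\lambda$.

\noindent Moreover, if $\gamma=\gamma'\ne0$, then each of (b) and (c) implies (a).
\end{proposition}

\pf{Proof} \step{Step 1: case (a)} We may take $\tau=0$. Let $v(t,s)=\phi(s+\gamma t)-\psi(s+\gamma't)$, and let $g$ be the corresponding difference of the reaction terms, so that $|g|\le K|v|$. After mollification in $s$,
$$\av{(\partial_tv_k-b\,\partial_sv_k)w}+\E(v_k,w)\le\av{g_kw}\quad\hbox{for all }0\le w\in V,\qquad v_k(0,\cdot)\le0.$$
Take $w=v_k^+e^{-|s|}$, integrate in $s$ and $t$, and let $k\to\infty$. The function $m(t)=\int\|v^+(t,s)\|^2e^{-|s|}ds$ satisfies $m(t)\le(\|b\|_\infty+2K)\int_0^tm$, and so it vanishes. Thus $\phi\le\psi(\cdot-(\gamma-\gamma')t)$ for all $t>0$. If $\gamma>\gamma'$, letting $t\to+\infty$ gives $\phi\equiv0$, which is excluded.

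\step{Step 2: the last assertion} Let $\gamma=\gamma'\neq0$. In case (c), choose $\eta>0$ with $k_\zeta(\lambda)+\eta<\gamma\lambda$, and then $\delta$ with $f_u\le\zeta+\eta$ for $u\le\delta$. In both cases we may assume $\delta\le1/2$. Translate the two functions so that $\phi\le\delta$ for $s<1$ and $\psi\ge1-\rho$ for $s>-1$. Let $v=\phi-\psi$ and $g=f(\phi)-f(\psi)$, and let $h$ be as in (\ref{en}). Then $v^+=0$ for $|s|<1$, and $\|v^+(s)\|_\infty\to0$ as $s\to\pm\infty$.

On $(-1,+\infty)$ we have $gv^+\le0$. So $h$ is nonincreasing there, and it vanishes at both ends. Hence $h=0$ and $\E(v^+)=0$. Then $v^+$ does not depend on $z$, so $h=\gamma(v^+)^2$ and $v^+=0$. In case (b), the same argument applies on $(-\infty,1)$. In case (c), (\ref{en}) gives on $(-\infty,1)$
\begin{equation}\label{weight}
(e^{-2\lambda s}h)'\le-2\big(\gamma\lambda-k_\zeta(\lambda)-\eta\big)e^{-2\lambda s}\|v^+\|^2 .
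\end{equation}
Since $e^{-2\lambda s}h$ vanishes at both ends, we get $v^+=0$ again.

\step{Step 3: cases (b) and (c)} Suppose that $\gamma>\gamma'$. Both inequalities remain true with a common speed $\gamma''\in(\gamma',\gamma)$, which we choose nonzero and close to $\gamma$. Step 2 gives (a), and Step 1 gives a contradiction.\fin

If $v\ge0$ and $T_\gamma v\ge av$ with $a$ bounded, Lemma \ref{chain} shows that $g=\log(v+\delta)$ satisfies, for all $w\in V\cap L^\infty$ and $\delta>0$,
\begin{equation}\label{log}
\frac d{ds}\av{(\gamma-b)w^2g}\ge\av{A(w\nabla g-\nabla w)\cdot(w\nabla g-\nabla w)}-\E(w)+\Big\langle\frac{avw^2}{v+\delta}\Big\rangle .
\end{equation}
We deduce from this a strong maximum principle.

\begin{lemma}\label{strong}
Let $\gamma_-<\gamma<\gamma_+$, and let $0\le v\in X$ satisfy $v\not\equiv0$ and $T_\gamma v\ge-Cv$ for some $C\geq0$. Then $v>0$ almost everywhere, $\log v\in L^2_{loc}(\R;V)$, and $\sup_t\int_t^{t+1}\E(\log v)\,ds<\infty$.
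\end{lemma}

\pf{Proof} By truncation, there are $w_1,w_2\in V$, bounded above and below by positive constants, such that $\av{(\gamma-b)w_1^2}>0>\av{(\gamma-b)w_2^2}$. Let $v_\delta$ be the mollification of $v$ in $s$ at scale $\delta<1$. It satisfies the same inequality as $v$. Put
$$g=\log(v_\delta+\delta),\qquad G_i=\frac{\av{(\gamma-b)w_i^2g}}{\av{(\gamma-b)w_i^2}}\quad(i=1,2).$$
By (\ref{log}) and the Poincar\'e inequality, with positive constants independent of $\delta$,
$$G_1'\ge c\,\E(g)-C,\qquad -G_2'\ge c\,\E(g)-C,\qquad\|g-G_i\|^2\le C\E(g).$$
Hence $Y=G_1-G_2$ satisfies $Y'\ge c'Y^2-2C$ on the whole of $\R$. This forces $Y^2\le2C/c'$, since otherwise $Y$ would blow up either forward or backward.

It follows that $\int_t^{t+1}\E(g)$ is bounded uniformly in $t$ and $\delta$. Since $G_1'\ge-C$, $G_2'\le C$ and $Y$ is bounded, it also follows that $|G_1(s)-G_1(0)|\le C(1+|s|)$. So $g-G_1(0)$ is bounded in $L^2_{loc}(\R;V)$. As $v$ is bounded and not identically zero, $G_1(0)$ stays bounded when $\delta\to0$. We conclude by letting $\delta\to0$.\fin

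\begin{lemma}\label{linear}
Let $\gamma\ge\gamma_-$. Let $0\le v\in X$ be nondecreasing in $s$, with $v\not\equiv0$ and $T_\gamma v\ge av$, where $a$ is bounded and $a(s,\cdot)\to a_0$ in $L^2$ as $s\to-\infty$. Then $\av{(\gamma-b)w^2}\ge0$ for every $w\in V$ such that $\E(w)<\av{a_0w^2}$.
\end{lemma}

\pf{Proof} Suppose that $\av{(\gamma-b)w^2}<0$ for such a $w$, which we may take bounded. Increasing $\gamma$ slightly, we may also assume that $\gamma_-<\gamma<\gamma_+$. Let $g=\log v$ and $Y=\av{(\gamma-b)w^2g}$. By Lemma \ref{strong}, we can let $\delta\to0$ in (\ref{log}). This gives $Y'\ge\av{aw^2}-\E(w)\ge c>0$ near $-\infty$, so that $\int_t^{t+1}Y\to-\infty$ as $t\to-\infty$. On the other hand, $g$ is bounded above, and so
$$Y\ge\av{(\gamma-b)w^2}\av g-C\sqrt{\E(g)}\ge-C-C\sqrt{\E(g)}.$$
This contradicts the last estimate of Lemma \ref{strong}.\fin

The following duality is proved in \cite{Z1,EK} for $a>0$. We need it for $a\ge0$.

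\begin{lemma}\label{dual}
Let $a\ge0$ be bounded. Then $\Lambda(a)=\inf_{\lambda>0}k_a(\lambda)/\lambda$.
\end{lemma}

\pf{Proof} Clearly $k_a(\lambda)\ge\lambda\Lambda(a)$. Let $S$ be the set of $(r_1,r_2)\in\R^2$ such that $r_1\le\av{aw^2}-\E(w)$ and $r_2\le\av{bw^2}$ for some $w\in V$ with $\|w\|=1$. It is closed, by the Rellich theorem. It is convex, because $w=(tw_0^2+(1-t)w_1^2)^{1/2}$ belongs to $V$ and satisfies $\E(w)\le t\E(w_0)+(1-t)\E(w_1)$.

If $\gamma>\Lambda(a)$, then $(0,\gamma)\notin S$. So there are $\mu,\lambda\ge0$ with $\sup_S(\mu r_1+\lambda r_2)<\lambda\gamma$. Since $(0,0)\in S$, we have $\lambda>0$. Since $r_1$ is bounded above on $S$, we may assume that $\mu>0$. Dividing by $\mu$, we get $k_a(\lambda/\mu)<\gamma\lambda/\mu$.\fin

\subsection{Passage to the limit}

Let $M\ge1$, and let $\phi$ be a front with normalized speed $\gamma=c/M$ for a nonlinearity $g$, which is either $f$ or one of its cut-offs. With $D=\nabla+M^{-1}\tilde e\,\partial_s$, equation (\ref{eq}) gives
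\begin{equation}\label{weak}
\int_\R\av{\big((\gamma-b)\phi_s-Mq\cdot\nabla\phi-g(\phi)\big)\psi+AD\phi\cdot D\psi}\,ds=0
\end{equation}
for all periodic $\psi\in H^1$ with compact support in $s$. The term containing $Mq$ vanishes if $\psi$ is $\phi$, or an element of $V$, times a function of $s$. Taking $\psi=\vartheta(s)^2\phi$ with a cut-off function $\vartheta$, we get
\begin{equation}\label{local}
\int_t^{t+1}\|D\phi\|^2ds\le C(1+|\gamma|),
\end{equation}
with $C$ independent of $t$ and $M$. By parabolic estimates, $D\phi\to0$ as $s\to\pm\infty$. If $g\ge0$, we may therefore take $\psi=1$ and $\psi=\phi$, and we obtain
\begin{equation}\label{energy}
\int_\R\av{g(\phi)}\,ds=\gamma,\qquad\int_\R\av{AD\phi\cdot D\phi}\,ds=\int_\R\av{g(\phi)\phi}\,ds-\frac\gamma2\le\frac\gamma2 .
\end{equation}

Let $\mathcal L=\nabla\cdot A\nabla+Mq\cdot\nabla$. We shall use the following remark on the decay of $\phi$. Assume that $c>0$ and that $g\le0$ for $u\le\delta$. Let $\Psi=e^{\lambda s}\psi(z)$, with $\lambda>0$ and $\psi>0$ periodic. Assume that, in the variables (\ref{front}), $\Psi$ satisfies the boundary condition and $\Psi_t>\mathcal L\Psi$. Then
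\begin{equation}\label{decay}
\phi\le Ce^{\lambda s}\quad\hbox{for some }C\hbox{ depending on }\phi .
\end{equation}
Indeed, choose $s_0$ such that $\phi\le\delta$ for $s\le s_0$, and $C$ such that $\phi\le C\Psi$ for $s\ge s_0$. A positive supremum of $\phi-C\Psi$ would be attained at some $s<s_0$. This is ruled out by the strong maximum principle and the Hopf lemma.

\begin{lemma}\label{unif}
(i) If $g\le0$ near $u=0$, then $\gamma\le C$.

(ii) If $|\gamma|\le\bar\gamma$, there are $C$ and $R$ such that, for all $(s,z)$,
\begin{equation}\label{harn}
\phi(s,z)\le C\av{\phi(s+R)}+Ce^{-M},\qquad1-\phi(s,z)\le C\av{1-\phi(s-R)}+Ce^{-M}.
\end{equation}
The constants depend only on $\Omega$, $A$, $q$, $K$ and, in (ii), on $\bar\gamma$.
\end{lemma}

\pf{Proof} Let $\xi$ solve $\nabla\cdot(A\nabla\xi)=0$ in $\Omega$ and $\nu\cdot A\nabla\xi=0$ on $\partial\Omega$, with $\xi-x\cdot e$ periodic. Then $\mathcal Le^{\pm\xi}\le K_0Me^{\pm\xi}$, where $K_0=\max(A\nabla\xi\cdot\nabla\xi+|q\cdot\nabla\xi|)$. Recall that $|g|\le K\min(u,1-u)$.

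(i) If $\gamma>K_0$, we apply (\ref{decay}) to $\Psi=e^{ct+\xi}$ and find $u(0,\cdot)\le Ce^\xi$. By comparison, $u\le Ce^{(K_0M+K)t+\xi}$ for $t\geq0$. Since $u$ moves with speed $c$, this gives $c\le K_0M+K$.

(ii) Periodic solutions of $v_t=\mathcal Lv$ with the conormal boundary condition satisfy
\begin{equation}\label{nash}
\|v(1)\|_\infty\le C\av{|v(0)|},\quad\hbox{with $C$ independent of $M$}.
\end{equation}
This is Nash's argument \cite{N}. The $L^1$ norm does not increase and, by (\ref{cq}), $\frac d{dt}\|v\|^2=-2\E(v)$. The inequality $\|v\|^{2+4/N}\le C(\E(v)+\|v\|^2)\av{|v|}^{4/N}$ then gives a uniform bound from $L^1$ to $L^2$. The same bound for the adjoint, in which $q$ becomes $-q$, gives the bound from $L^2$ to $L^\infty$.

Now fix $(s,z_0)$, and let $u(t,z)=\phi(s+\gamma(t-1)+(x-x_0)\cdot e/M,z)$. By monotonicity,
$$u(0,z)\le\phi(s+R,z)+e^{(x-x_0)\cdot e-c-MR}.$$
We have $u_t\le\mathcal Lu+Ku$. Using (\ref{nash}) for the first term and the supersolution $e^{K_0Mt+\xi}$ for the second, we get
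$$\phi(s,z_0)=u(1,z_0)\le C\av{\phi(s+R)}+Ce^{M(K_0-\gamma-R)}.$$
It suffices to take $R=K_0+\bar\gamma+1$. The estimate on $1-\phi$ is obtained in the same way, with $e^{-\xi}$.\fin

In particular, $c^*(M)/M$ is bounded for $M\ge1$. In case (P), this follows by applying (i) to the cut-offs.

\begin{proposition}[compactness]\label{compact}
Let $M_n\to+\infty$. Let $\phi_n$ be fronts with normalized speeds $\gamma_n\to\gamma$, for nonlinearities $f_n$ which are either $f$ or cut-offs with thresholds tending to $0$. Then a subsequence converges almost everywhere to a function $\phi\in X$ which is nondecreasing in $s$ and satisfies $T_\gamma\phi=f(\phi)$ and
\begin{equation}\label{harn2}
\|\phi(s)\|_\infty\le C\av{\phi(s+R)},\qquad\|1-\phi(s)\|_\infty\le C\av{1-\phi(s-R)}\quad\hbox{for a.e. }s.
\end{equation}
The limits $p_\pm=\phi(\pm\infty)$ in $L^2$ are steady states. If $p_-=0$ and $p_+=1$, then $\phi$ is an averaged front. In cases {\rm(I)} and {\rm(P)}, $p_\pm$ are constants belonging to $[0,\theta]\cup\{1\}$, and
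\begin{equation}\label{en2}
\int_\R\av{f(\phi)}\,ds=\gamma(p_+-p_-),\qquad\int_\R\E(\phi)\,ds\le\frac\gamma2 .
\end{equation}
\end{proposition}

\pf{Proof} We have $\int\av{|\partial_s\phi_n|}\,ds=1$. Together with (\ref{local}), this bounds $\phi_n$ in $W^{1,1}_{loc}$. Along a subsequence, $\phi_n\to\phi$ almost everywhere. Since $M_n^{-1}\partial_s\phi_n\to0$ in $L^1$, we also have $D\phi_n\to\nabla\phi$ weakly in $L^2_{loc}$. Dividing (\ref{weak}) by $M_n$ gives $q\cdot\nabla\phi=0$. Taking $\psi=\vartheta(s)w$ with $w\in V$ gives $T_\gamma\phi=f(\phi)$. The bounds (\ref{harn2}) come from (\ref{harn}), and they make the convergence to $p_-=0$ and $p_+=1$ uniform.

By (\ref{local}), the translates of $\phi$ converge to $p_\pm$ weakly in $L^2_{loc}(\R;V)$. Hence $p_\pm$ are steady states. If $f\ge0$, testing a steady state $p$ with $1$ and then with $p$ shows that $f(p)=0$ and that $p$ is constant. Finally, (\ref{en2}) follows from the equation with $w=1$ and from (\ref{energy}).\fin

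The next two results select, among the limits, a front with fast decay. For $\lambda>0$ and periodic $v,w\in H^1$, set
$$\mathfrak a_n^\lambda(v,w)=\Big\langle A\Big(\nabla v+\frac{\lambda}{M_n}\tilde ev\Big)\cdot\Big(\nabla w-\frac\lambda{M_n}\tilde ew\Big)-M_nw\,q\cdot\nabla v-\lambda bvw\Big\rangle .$$

\begin{lemma}\label{cell}
Assume that $\|w_n\|=1$ and that $\mathfrak a_n^\lambda(w_n,w)=\av{g_nw}$ for all $w$, with $g_n$ bounded in $L^2$. Then, along a subsequence, $w_n\to w_\infty\in V$ in $L^2$, and $\E(w_\infty)-\lambda\av{bw_\infty^2}\le\liminf\av{g_nw_n}$.
\end{lemma}

\pf{Proof} We have $\av{g_nw_n}=\E(w_n)-\lambda\av{bw_n^2}+O(M_n^{-2})$. So $w_n$ is bounded in $H^1$, and the inequality follows by lower semicontinuity. Dividing the equation by $M_n$ shows that $q\cdot\nabla w_\infty=0$.\fin

\begin{proposition}[steep fronts]\label{steep}
Let $f$ be of type {\rm(I)} or {\rm(P)}. Assume that $M_n\to+\infty$, that $c^*(M_n)/M_n\to\gamma$, and that $k_\zeta(\lambda)<\gamma\lambda$ for some $\lambda>0$. Then there is an averaged front $\phi$ with speed $\gamma$, obtained as in Proposition \ref{compact}, such that
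$$\int_\R\|\phi(s)\|_\infty e^{-\lambda s}ds<\infty.$$
In particular, by monotonicity, $\|\phi(s)\|_\infty=o(e^{\lambda s})$ as $s\to-\infty$.
\end{proposition}

\pf{Proof} Note that $\gamma>0$, since $k_\zeta\ge0$. In case (I), let $f_n=f$. In case (P), let $f_n$ be cut-offs with thresholds so small that their normalized speeds $\gamma_n$ at the amplitudes $M_n$ tend to $\gamma$. Choose $\eta>0$ with $k_\zeta(\lambda)+\eta<\gamma\lambda$, and $\delta\in(0,1)$ with $f\le(\zeta+\eta)u$ for $u\le\delta$. Translate the front $\phi_n$ of $f_n$ so that $\max_z\phi_n(0,z)=\delta$.

\step{Step 1: decay for fixed $n$} Choose $\lambda'>\lambda$ with $k_\zeta(\lambda')<\gamma\lambda'$. Let $\kappa_n$ and $\psi_n>0$ be the principal eigenvalue and eigenfunction of the periodic problem
$$\mathfrak a_n^{\lambda'}(\psi_n,w)=-\kappa_n\av{\psi_nw}\quad\hbox{for all }w,\qquad\|\psi_n\|=1.$$
Taking $w=\psi_n$ shows that $\kappa_n$ is bounded above. If we had $\kappa_n\ge\gamma_n\lambda'$ along a subsequence, Lemma \ref{cell} would give $\gamma\lambda'\le k_0(\lambda')\le k_\zeta(\lambda')$, which is false. So $\kappa_n<\gamma_n\lambda'$ for large $n$.

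The function $\Psi=e^{\lambda's}\psi_n$ satisfies the boundary condition, and $\Psi_t-\mathcal L\Psi=(\gamma_n\lambda'-\kappa_n)\Psi>0$. By (\ref{decay}) and parabolic estimates, $\phi_n$ and its first derivatives are bounded by $C_n\min(1,e^{\lambda's})$.

\step{Step 2: a uniform bound} By Step 1, $W_n=\int_\R\phi_ne^{-\lambda s}ds$ belongs to $H^1$, and we may take $\psi=e^{-\lambda s}w(z)$ in (\ref{weak}). We obtain
$$\mathfrak a_n^\lambda(W_n,w)=\av{(G_n-\gamma_n\lambda W_n)w},\qquad G_n=\int_\R f_n(\phi_n)e^{-\lambda s}ds.$$
Since $\phi_n\le\delta$ for $s\le0$, we have $0\le G_n\le(\zeta+\eta)W_n+K/\lambda$. If $\|W_n\|\to\infty$ along a subsequence, Lemma \ref{cell} applied to $W_n/\|W_n\|$ gives $\gamma\lambda\le k_\zeta(\lambda)+\eta$, which is false. Hence $W_n$ is bounded in $L^2$.

\step{Step 3: the limit} Let $\phi$ be given by Proposition \ref{compact}. Fatou's lemma and (\ref{harn2}) give $\int\|\phi\|_\infty e^{-\lambda s}ds<\infty$, so that $p_-=0$. By (\ref{harn}), $\delta\le C\av{\phi_n(R)}+o(1)$, so that $p_+>0$. If $p_+\le\theta$, then $f(\phi)=0$, and (\ref{en2}) gives $\gamma p_+=0$, which is impossible. Thus $p_+=1$.\fin

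\subsection{Large advection (proof of Theorem \ref{main})}

Let $\Gamma$ be the set of those $\gamma$ for which some profile $\psi$ satisfies $T_\gamma\psi\ge f(\psi)$. By (\ref{heavi}), $\gamma_+\in\Gamma$. Let $\underline\gamma$ and $\overline\gamma$ be the lower and upper limits of $c^*(M)/M$.

\step{Step 1: every $\gamma\in\Gamma$ satisfies $\gamma\ge\Lambda(\zeta)$} Taking $w=1$ shows that $\av{(\gamma-b)\psi}$ is nondecreasing, and this function goes from $0$ to $\gamma$. So $\gamma\ge0$, which settles the case $\zeta\equiv0$, where $\Lambda(\zeta)=0$. Otherwise, let $w\ge0$ be a maximizer in the definition of $\Lambda(\zeta)$. For $t>0$ we have $\E(w+t)<\av{\zeta(w+t)^2}$. We apply Lemma \ref{linear} with $v=\psi$ and $a=f(\psi)/\psi$, where $a=\zeta$ if $\psi=0$. It gives $\av{(\gamma-b)(w+t)^2}\ge0$, and we let $t\to0$.

\step{Step 2: every $\gamma\in\Gamma$ satisfies $\gamma\ge\overline\gamma$} Suppose that $\overline\gamma>\gamma$. By Step 1 and Lemma \ref{dual}, $k_\zeta(\lambda)<\overline\gamma\lambda$ for some $\lambda>0$. Proposition \ref{steep} provides an averaged front with speed $\overline\gamma$ which is $o(e^{\lambda s})$ at $-\infty$. Proposition \ref{comp}, with (b) in case (I) and (c) in case (P), gives $\overline\gamma\le\gamma$, a contradiction.

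\step{Step 3: there is an averaged front with speed $\underline\gamma$} Fix $m\in(\theta,1)$. Take $M_n\to+\infty$ with $c^*(M_n)/M_n\to\underline\gamma$, and fronts with speeds $c^*(M_n)$ such that $\av{\phi_n(0)}=m$. The limit $\phi$ given by Proposition \ref{compact} satisfies $\av{\phi(s)}\le m$ for $s<0$ and $\av{\phi(s)}\ge m$ for $s>0$. Hence $p_-\le\theta$ and $p_+=1$. In case (P), $\phi$ is the required front. In case (I) with $\underline\gamma>0$, we use Lemma \ref{dual} and Proposition \ref{steep} instead, since $\Lambda(\zeta)=0$.

Assume finally that $\underline\gamma=0$, in either case. By (\ref{en2}), $\phi$ depends only on $s$, and it is not constant. Its equation reduces to $\phi'\av{bw}=0$. Therefore $\av{bw}=0$ for all $w\in V$, and $\HH$ is an averaged front with speed $0$.

\step{Step 4: conclusion} By Steps 2 and 3, $\overline\gamma\le\underline\gamma\in\Gamma$. So the limit $\gamma^*$ exists, it is the speed of an averaged front, and $\gamma^*=\min\Gamma$.

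In case (I), the speed of the averaged fronts is unique by Proposition \ref{comp}(b). In case (P), every such speed lies in $\Gamma$. Conversely, if $\gamma>\gamma^*$, then (\ref{eq}) has fronts with speed $\gamma M$ for large $M$, and the argument of Step 3 applies to them. This proves (i).

By (\ref{moll}), a profile satisfies $T_\gamma\phi\ge f(\phi)$ if and only if, for all nonnegative $\psi\in C_c^1(\R;V)$, the numerator in (\ref{minmax}) is at most $\gamma$ times the denominator. The denominator is always nonnegative, and every such $\psi$ is a limit of test functions for which it is positive. Hence (ii) is a restatement of $\gamma^*=\min\Gamma$.

The lower bound in (iii) is Step 1. If $\gamma^*>\Lambda(\zeta^\sharp)$, choose $\lambda>0$ with $k_{\zeta^\sharp}(\lambda)<\gamma^*\lambda$. Since $k_\zeta\le k_{\zeta^\sharp}$, Proposition \ref{steep} gives a front $\phi=o(e^{\lambda s})$. As $f(\phi)\le\zeta^\sharp\phi$, the inequality (\ref{weight}) holds on all of $\R$ with $v=\phi$, $\eta=0$ and $\zeta^\sharp$ in place of $\zeta$. It forces $\phi\equiv0$, which is absurd.

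Finally, if $\gamma^*=0$, then $\av{bw}=0$ for all $w\in V$ by Step 3. The converse follows from $\gamma^*\le\gamma_+$. This proves (iv).\fin

\subsection{Small reaction or large diffusion (proof of Theorem \ref{small})}

Rescaling $s$ shows that $\gamma^*(BA,f)=\gamma^*(A,f/B)$, so we only study $c_\epsilon=\gamma^*(A,\epsilon f)/\sqrt\epsilon$. By Theorem \ref{main}(iv), we may assume that $\sigma>0$. Let $\chi\in V$ solve $\E(\chi,w)=\av{bw}$ for all $w\in V$. Then $\av{b\chi}=\E(\chi)=\sigma^2$.

We use two classical facts, obtained from the phase plane (see \cite{AW}), about the nondecreasing solutions of
\begin{equation}\label{ode}
\sigma^2U''-cU'+\bar f(U)=0,\qquad U(-\infty)\in[0,\theta],\quad U(+\infty)=1.
\end{equation}
First, $c\ge\sigma c_0\ge2\sigma\av\zeta^{1/2}$. Second, if $U(-\infty)=0$ and $c>\sigma c_0$, then we are in case (P), and $U'/U$ tends at $-\infty$ to the smaller root of $\sigma^2\mu^2-c\mu+\av\zeta=0$.

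\step{Step 1: $c_\epsilon$ is bounded} For $w\in V$ with $\|w\|=1$, we have
$$\av{bw^2}=2\av w\av{bw}+\av{b(w-\av w)^2}\le2\sigma\sqrt{\E(w)}+C\E(w).$$
Fix $\mu>0$ and a bounded $a\ge0$. Since $k_{\epsilon a}(\mu\sqrt\epsilon)\ge0$, its maximizer satisfies $\E(w)=O(\epsilon)$. Therefore
\begin{equation}\label{ksmall}
k_{\epsilon a}(\mu\sqrt\epsilon)\le\epsilon\big(\av a+\sigma^2\mu^2\big)+O(\epsilon^{3/2}).
\end{equation}
With $a=\zeta^\sharp$, Theorem \ref{main}(iii) and Lemma \ref{dual} show that $c_\epsilon$ is bounded. We now take a sequence $\epsilon\to0$ along which $c_\epsilon\to c$.

\step{Step 2: $c\ge\sigma c_0$} Let $\phi$ be an averaged front for $\epsilon f$ with speed $\gamma=c_\epsilon\sqrt\epsilon$, obtained from Proposition \ref{compact}. Set $\Phi(r)=\phi(r/\sqrt\epsilon)$, $U_\epsilon=\av\Phi$ and $j=\av{b\Phi}/\sqrt\epsilon$. By (\ref{en2}), $\int\|\Phi-U_\epsilon\|^2dr\le C\epsilon$. The equation with $w=1$ and with $w=\chi$ reads
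$$c_\epsilon U_\epsilon'-j'=\av{f(\Phi)},\qquad j=\frac d{dr}\av{(b-\gamma)\Phi\chi}+\sqrt\epsilon\,\av{f(\Phi)\chi}.$$
By Helly's theorem, $U_\epsilon\to U$ along a subsequence. Then $j\to\sigma^2U'$ in $\mathcal D'(\R)$, and $U$ solves the differential equation in (\ref{ode}). If we translate so that $U_\epsilon$ crosses a level $m\in(\theta,1)$ at $r=0$, then $U$ also satisfies the conditions at infinity. Hence $c\ge\sigma c_0$.

\step{Step 3: $c\le\sigma c_0$} Suppose not, and let $\mu=c/(2\sigma^2)$ and $\lambda=\mu\sqrt\epsilon$. By (\ref{ksmall}), there is $\eta>0$ such that $k_{\epsilon\zeta}(\lambda)+2\eta\epsilon<\gamma\lambda$ for small $\epsilon$. We take for $\phi$ the front given by Proposition \ref{steep}.

Choose $\delta\in(0,1)$ with $f\le(\zeta+\eta)u$ for $u\le\delta$. The constants $C\geq1$ and $R$ in (\ref{harn2}) do not depend on $\epsilon\le1$. We translate so that $\av\phi$ crosses the level $\delta/C$ at $s=R$. Then $\phi\le\delta$ for $s<0$.

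Let $W=\int\phi e^{-\lambda s}ds$. Testing the equation with compactly supported approximations of $e^{-\lambda s}$ shows that $W\in V$ and that
$$\lambda\av{(\gamma-b)W^2}+\E(W)=\epsilon\Big\langle W\int f(\phi)e^{-\lambda s}ds\Big\rangle\le\epsilon\av{(\zeta+\eta)W^2}+\frac{\epsilon K}\lambda\|W\|.$$
Hence $\lambda\|W\|\le K/\eta$, and so $\int U_\epsilon e^{-\mu r}dr\le K/(\eta\mu)$. The limit $U$ satisfies the same bound, together with $U(0)=\delta/C$ and $cU(+\infty)=\int\bar f(U)$. Thus $U(-\infty)=0$ and $U(+\infty)=1$. But the smaller root of $\sigma^2\mu'^2-c\mu'+\av\zeta=0$ is less than $\mu$. This contradicts the second fact above.\fin

\subsection{Convergence of the profiles (proof of Theorem \ref{profiles})}

Write $\gamma=\gamma^*$. Let $(w_j)$ be a sequence of bounded nonnegative elements of $V$ whose span is dense. There is an integer $J$ such that
\begin{equation}\label{ehr}
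2K\|v\|^2\le\E(v)+J\sum_{j\le J}\av{(\gamma-b)vw_j}^2\quad\hbox{for all }v\in V.
\end{equation}
Otherwise, a sequence of counterexamples with $\|v\|=1$ would converge, along a subsequence, to a function showing that $\gamma$ is resonant.

\step{Step 1: $0<\gamma<\gamma_+$} If $\gamma=0$, then $v=1$ is a resonance by Theorem \ref{main}(iv). Suppose that $\gamma=\gamma_+$. Then the form $\av{(\gamma-b)v^2}$ is nonnegative on $V$. By the Cauchy--Schwarz inequality, it bounds the sum in (\ref{ehr}) up to a constant. For an averaged front $\phi$, let $h=\av{(\gamma-b)\phi^2}\ge0$. By (\ref{en}) and (\ref{ehr}), $h'\le Ch$ on $\R$. Near $-\infty$ we have $f(\phi)=0$, so $h'\le0$, and $h(-\infty)=0$. Thus $h\equiv0$, which contradicts $h(+\infty)=\gamma>0$.

\step{Step 2: uniqueness} Let $\phi$ and $\psi$ be averaged fronts. By Proposition \ref{comp}, there is a smallest $\tau$ such that $\phi\le\psi(\cdot+\tau)$, and we may assume that it is $0$. Suppose that $\phi\not\equiv\psi$. By Lemma \ref{strong}, $\phi<\psi$ almost everywhere.

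Let $v_n=(\phi-\psi(\cdot-1/n))^+$, which is not identically zero. On every bounded interval of $s$, the measure of $\{v_n>0\}$ tends to $0$. Fix $R$ such that $\phi\le\theta$ for $s<-R$ and $\psi\ge1-\rho$ for $s>R-1$. By Lemma \ref{chain}, with $h_n=\av{(\gamma-b)v_n^2}$,
\begin{equation}\label{vn}
T_\gamma v_n\le Kv_n,\qquad\tfrac12h_n'+\E(v_n)\le K\|v_n\|^2\mathbf 1_{\{|s|<R\}},\qquad h_n(\pm\infty)=0 .
\end{equation}
If $v_n$ vanished for $|s|<R$, it would vanish everywhere, as in Step 2 of the proof of Proposition \ref{comp}. So we can multiply $v_n$ by a constant to get $\int_{-R}^R\|v_n\|^2ds=1$. Then (\ref{vn}) gives $\int_\R\E(v_n)\le K$ and $h_n\le2K$. Since $\av b=0$, we have $h_n\ge\frac\gamma2\|v_n\|^2-C\E(v_n)$. Hence $v_n$ is bounded in $L^2_{loc}(\R;V)$, and the smallness of its support gives $v_n\to0$ in $L^1_{loc}$.

For fixed $j$, the function $y_n=\av{(\gamma-b)v_nw_j}$ therefore tends to $0$ in $L^1_{loc}(\R)$. By (\ref{vn}), $y_n'$ is bounded above by a sequence which is bounded in $L^2_{loc}(\R)$. So $y_n(s')\le y_n(s)+C\sqrt{s'-s}$ for almost all $s<s'$ in $(-R-1,R+1)$. Averaging this inequality over short intervals on either side of a point shows that $y_n\to0$ in $L^\infty(-R,R)$. Integrating (\ref{ehr}) over $(-R,R)$, we now get $2K\le K+o(1)$, a contradiction.

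\step{Step 3: convergence} For a profile or a front $\phi$, the integral $\int\av{\phi(s+\tau)}e^{-|s|}ds$ increases strictly from $0$ to $2$ with $\tau$. We normalize all fronts so that it equals $1$ at $\tau=0$. By Proposition \ref{steep}, every sequence $M_n\to+\infty$ has a subsequence along which some translates of the fronts converge almost everywhere to an averaged front. The normalization forces the translations to converge. So the normalized fronts converge in $L^p_{loc}$ along this subsequence, and the limit is the unique normalized averaged front.\fin

\subsection{The bistable case (proof of Theorem \ref{thB})}

We may assume that $f$ is strictly decreasing in $u$ on $[0,\rho]$ and on $[1-\rho,1]$. The hypotheses are invariant under the symmetry $\phi(s)\mapsto1-\phi(-s)$, which changes the signs of $e$, $b$ and $\gamma$. By Lemma \ref{unif}(i) and this symmetry, $c_n/M_n$ is bounded. By Proposition \ref{comp}(b), averaged fronts exist for at most one speed. It is thus enough to show that every limit point $\gamma$ of $c_n/M_n$ is the speed of an averaged front.

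Normalize the fronts by $\max_z\phi_n(0,z)=\rho$, and let $\phi$ be given by Proposition \ref{compact}. The steady state $p_-\le\rho$ satisfies $\av{f(p_-)}=0$, so $p_-=0$. By (\ref{harn}), $p:=p_+\ne0$. Comparing $\phi$ with $\HH$ gives $\gamma\le\gamma_+$, and by symmetry $\gamma\ge\gamma_-$. If $\gamma_\pm=0$, then $\gamma=0$ and $\HH$ is the required front. Assume now that $\gamma_-<0<\gamma_+$. We show that $p=1$.

Suppose that $p\ne1$. The set $\mathcal U=\{w\in V:\E(w)<\av{f_u(p)w^2}\}$ is open and nonempty. We claim that no sequence of steady states $p_j\ge p$, $p_j\ne p$, converges to $p$ in $L^2$. Indeed, $v=p_j-p$ would satisfy $T_0v=a_jv$, with $a_j$ bounded and $a_j\to f_u(p)$ in $L^2$. By Lemma \ref{strong}, $v>0$ almost everywhere. As $v$ does not depend on $s$, (\ref{log}) gives $\av{a_jw^2}\le\E(w)$ for all bounded $w\in V$. In the limit, $\mathcal U$ would be empty.

Take $m>\av p$ close to $\av p$, and translate $\phi_n$ again so that $\av{\phi_n(0)}=m$. These translations tend to $+\infty$, so the new limit $\psi$ satisfies $\psi\ge p$. By the claim $\psi(-\infty)=p$, while $\av{\psi(+\infty)}\ge m$. Lemma \ref{linear}, applied to $\psi-p$, gives $\av{(\gamma-b)w^2}\ge0$ on $\mathcal U$. Applied to $p-\phi(-s)$, with $-\gamma$ and $-b$ in place of $\gamma$ and $b$, it gives the opposite inequality. This quadratic form thus vanishes on an open set, and hence on all of $V$. This contradicts $\gamma_-<\gamma_+$.\fin

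\section{A two dimensional example (proof of Theorem \ref{counter})}\label{two}

We choose the flow so that it reaches its maximum on a strip which is just wide enough for (\ref{dir}) to be solvable. Let $F(u)=\int_0^uf$.

\begin{lemma}\label{time}
There is a smallest $\ell_0$ for which {\rm(\ref{dir})} has a solution. It satisfies $f'(0)\ell_0^2<\pi^2$, and every solution with $\ell=\ell_0$ satisfies $\int_0^{\ell_0}\big(F(p)-p'^2/2\big)<0$.
\end{lemma}

\pf{Proof} The solutions of (\ref{dir}) are parametrized by $h=p'^2/2+F(p)\in(0,F(1))$. The corresponding length is the continuous function
$$\ell(h)=2\int_{\{F(u)<h\}}\frac{du}{\sqrt{2(h-F(u))}}.$$
It tends to $+\infty$ as $h\to F(1)$. As $h\to0$, we have $f(p)\le(f'(0)+o(1))p$, so that $\pi^2/\ell(h)^2\le f'(0)+o(1)$. By our hypothesis, $\ell$ therefore attains its minimum $\ell_0$, we have $f'(0)\ell_0^2<\pi^2$, and $\ell>\ell_0$ near $h=0$. If $\ell(h)=\ell_0$, Fubini's theorem gives
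$$\int_0^{\ell_0}p'^2=2\int_0^1\sqrt{2(h-F(u))^+}\,du=\int_0^h\ell(h')\,dh'>h\ell_0 .$$
Since $F(p)-p'^2/2=h-p'^2$, the lemma follows.\fin

Let $L=2\ell_0$. We fix a smooth $L$-periodic function $b\le1$ with zero mean such that $\{b=1\}=[0,\ell_0]+L\Z$.

\pf{Proof of (i)} \step{Step 1: $\gamma^*=1$} Let $p$ solve (\ref{dir}) with $\ell=\ell_0$. Extend it by zero to $[0,L]$, and then periodically. We have $-p''\le f(p)$ and $(1-b)p=0$. So $\phi_0=p(y)\HH(s)$ satisfies $T_1\phi_0\le f(\phi_0)$. Since $\max p<1$, this function lies below a translate of any averaged front. Proposition \ref{comp}(a) gives $1\le\gamma^*$, and we know that $\gamma^*\le\gamma_+\le1$.

\step{Step 2: estimates in the original variables} Suppose that $c^*(M_n)\ge M_n$ for some sequence $M_n\to+\infty$. Let $f_n=f$ in case (I). In case (P), let $f_n$ be cut-offs with thresholds tending to $0$, so small that the corresponding speeds $c_n$ satisfy $\kappa_n:=c_n-M_n\ge-1/n$. By uniqueness, the front of $f_n$ is a travelling wave $u=\Phi_n(x+c_nt,y)$, and
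$$\Delta\Phi_n-a_n\partial_x\Phi_n+f_n(\Phi_n)=0,\qquad\partial_x\Phi_n\ge0,\qquad a_n=\kappa_n+M_n(1-b)\ge-1/n .$$
Choose $\lambda,\eta>0$ with $4\lambda^2+f'(0)+2\eta<\pi^2/\ell_0^2$, and $\delta\in(0,1)$ with $f(u)\le(f'(0)+\eta)u$ for $u\le\delta$. Normalize by $\max_y\Phi_n(0,y)=\delta$.

For $t>0$, let $\nu_n(t)$ be the first eigenvalue of $-\partial_y^2+ta_n$ on $\R/L\Z$. Normalized functions with bounded energy converge, up to extraction, to elements of $H^1_0(0,\ell_0)$. Hence $\liminf\nu_n(t)\ge\pi^2/\ell_0^2$. In particular $\nu_n(2\lambda)>4\lambda^2$ for large $n$, and (\ref{decay}) gives $\Phi_n\le C_ne^{2\lambda x}$. So $W_n=\int_\R\Phi_ne^{-\lambda x}dx$ is well defined, and
$$-W_n''-\lambda^2W_n+\lambda a_nW_n=\int_\R f_n(\Phi_n)e^{-\lambda x}dx\le(f'(0)+\eta)W_n+K/\lambda .$$
Multiplying by $W_n$ and using the bound on $\nu_n(\lambda)$, we see that $W_n$ is bounded in $L^2$. Integrating the equation in $y$, we then get
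\begin{equation}\label{aW}
\int_0^L\Big(\kappa_n+\frac1n+M_n(1-b)\Big)W_n\,dy\le C .
\end{equation}

\step{Step 3: the limit} We have $\Delta\Phi_n+n^{-1}\partial_x\Phi_n+K\Phi_n\ge0$. By the Caccioppoli inequality, $\Phi_n$ is bounded in $H^1_{loc}$. By the local maximum principle \cite[Theorem 9.20]{GT}, $\delta\le C\|\Phi_n\|_{L^2((-1,1)\times(0,L))}$. So a subsequence converges in $L^2_{loc}$ to some $\Phi\not\equiv0$, which is nondecreasing in $x$ and satisfies $\iint\Phi e^{-\lambda x}<\infty$ over one period in $y$.

By (\ref{aW}), $\Phi=0$ where $b<1$, and $\kappa_n$ is bounded. We may assume that $\kappa_n\to\kappa\ge0$. Therefore
$$\Delta\Phi-\kappa\Phi_x+f(\Phi)=0\ \hbox{ in }\R\times(0,\ell_0),\qquad\Phi=0\ \hbox{ for }y\in\{0,\ell_0\}.$$
By elliptic estimates, $\Phi$ converges in $C^1$ to $0$ as $x\to-\infty$, and to a solution $p_+$ of (\ref{dir}) with $\ell=\ell_0$ as $x\to+\infty$. Multiplying by $\Phi_x$ and integrating, we get
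$$0\le\kappa\iint\Phi_x^2=\int_0^{\ell_0}\Big(F(p_+)-\frac{p_+'^2}2\Big),$$
which contradicts Lemma \ref{time}.\fin

\pf{Proof of (ii)} We now regard $b$ as a $2L$-periodic function, which does not change $c^*(M)$. All functions below are independent of $x$ and $2L$-periodic in $y$. Let $I=[0,\ell_0]$, and let $\phi_0=p(y)\HH(s)$, where $p$ is now extended by zero to $[0,2L]$. As before, $T_1\phi_0\le f(\phi_0)$.

Let $g(y)\in[0,1]$ be smooth, equal to $1$ near $I$ and to $0$ near $I+L$. For $C>0$, define
$$\overline\phi=0\ \hbox{ if }s<0,\qquad\overline\phi=\min(1,g(y)+Cs)\ \hbox{ if }0<s<\theta/C,\qquad\overline\phi=1\ \hbox{ if }s>\theta/C.$$
Then $\phi_0\le\overline\phi$, and $T_1\overline\phi\ge f(\overline\phi)$ when $C$ is large. Indeed, the jumps in $s$ have the right sign because $b\le1$. For $0<s<\theta/C$, we have $\overline\phi=1$ near $I$ and $f(\overline\phi)=0$ near $I+L$. Elsewhere $1-b$ is bounded below by a positive constant, so that $C(1-b)\ge g''+K$.

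For bounded $G$, the equation $T_1v+Kv=G$ has a solution $v=SG\in X$. It is obtained by adding a term $-\epsilon v_{ss}$ and letting $\epsilon\to0$, using the maximum principle and the local energy estimate. This equation obeys a comparison principle. Indeed, if $T_1v\le-Kv$, then $\frac12h'\le-K\|v^+\|^2\le-ch$ by (\ref{en}). Since $h$ is nonnegative and bounded on $\R$, it vanishes, and so does $v^+$. Thus $S$ is order preserving and commutes with the translations in $s$.

The iterates $\phi_{k+1}=S(f(\phi_k)+K\phi_k)$ are therefore nondecreasing in $k$ and in $s$, and they stay below $\overline\phi$. By (\ref{en}), $\int_t^{t+1}\E(\phi_k)$ is bounded uniformly in $t$ and $k$. So they converge to a solution of $T_1\phi=f(\phi)$ with $\phi_0\le\phi\le\overline\phi$. Its limit at $+\infty$ is a steady state above $p$, and it equals $1$ because $\max p>\theta$. The convergence is uniform, by monotonicity and the one dimensional inequality $\|v\|_\infty^2\le C\|v\|\,\|v\|_{H^1}$.

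Hence $\phi(s,y)$ and $\phi(s,y+L)$ are averaged fronts. Both vanish identically exactly for $s<0$, so they can be translates in $s$ only if they coincide. But for $0<s<\theta/C$, the first is at most $\theta$ on $I+L$, while the maximum of the second on $I+L$ exceeds $\theta$.\fin

\end{document}
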